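\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cB}{\mathcal{B}}

\title{Projection Theorems Using Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Falconer says that an analytic set in $\R^n$ of dimension $s>1$ has a projection of positive length in all directions outside a set of dimension $n-s$. We determine how much this bound improves when the set is well distributed on a curved hypersurface, in the sense of the mass transference principle. For $n\geq 5$ and $s\leq n-2$, the improvement is $\min\{1,2s/(n-1)\}$, and this is sharp for every such $s$.

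As a consequence, these sets satisfy the pinned form of Falconer's distance conjecture in every dimension $d\geq 4$, with a sharp bound on the exceptional pins. We also prove a pointwise version in terms of Kolmogorov complexity. The main tool is a sharp estimate for the number of nearly parallel pairs of chords on a curved hypersurface.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of fractal geometry concerns the size of the shadows that a set casts. For $E\subseteq\R^n$ and $e\in S^{n-1}$, write
\[\proj_e E=\{e\cdot z:z\in E\}\,,\]
and let $|\cdot|$ denote Lebesgue measure. Marstrand~\cite{Marstrand54} and Mattila~\cite{Mattila75} showed that if $E$ is analytic and $\dimH(E)>1$, then $|\proj_e E|>0$ for almost every $e$. Falconer bounded the set of directions where this fails.

\begin{thm}[\cite{Falconer82}]\label{thm:falconer}
If $E\subseteq\R^n$ is analytic and $\dimH(E)=s>1$, then
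\[\dimH\{e\in S^{n-1}:|\proj_e E|=0\}\leq n-s\,.\]
\end{thm}

This cannot be improved for general sets. The sharp bounds for the directions in which the dimension of $\proj_eE$ drops are now known as well, by work of Ren and Wang~\cite{RenWang} in the plane and of Cholak et al.~\cite{CCLLMS} in higher dimensions. Much less is understood when $E$ is required to lie on a curved hypersurface.

That case is important because it contains the pinned distance problem. Let $n=d+1$, and lift $x\in\R^d$ to the point $(x,\|x\|^2)$ of the paraboloid. Its projection in the direction
\begin{equation}\label{eq:pin}
e(y)=\frac{(-2y,1)}{\|(-2y,1)\|}
\end{equation}
is an affine function of $\|x-y\|^2$. The pinned form of Falconer's distance conjecture~\cite{Falconer85} asserts that a Borel set $E\subseteq\R^d$ with $\dimH(E)>d/2$ contains a point $y$ for which
\[\Delta_y(E)=\{\|x-y\|:x\in E\}\]
has positive measure. Theorem~\ref{thm:falconer} bounds the dimension of the exceptional pins by $d+1-s$, which is the estimate of Peres and Schlag~\cite{PeresSchlag}. The conjecture would follow if curvature saved one full dimension for $s$ near $d/2$. Liu's $L^2$ identity~\cite{Liu19} gives this saving for the paraboloid when $s>(d+1)/2$, and decoupling gives part of it for smaller $s$~\cite{GIOW,DORZ}. The unpinned conjecture was recently proved by OpenAI~\cite{OpenAI}; see also~\cite{ILLLR}. That proof averages over both endpoints of a distance, and it does not produce a pin.

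A different line of attack began with N.~Lutz and Stull~\cite{LutzStull}, who proved projection theorems by bounding the Kolmogorov complexity of $e\cdot z$ for individual points $z$. They closed by asking for a treatment of positive measure. Their method has since given lower bounds for the dimension of pinned distance sets~\cite{Stull22,CsoStu}, though not the conjectured value. The hardest points for such arguments are those whose information is concentrated in their leading digits. These are the typical points of well-distributed sets, such as the lattice examples which show that the threshold $d/2$ is necessary.

We solve the exceptional set problem for such sets when $d\geq 4$. Let $\Sigma$ be either $\R^d$ or a smooth hypersurface in $\R^{d+1}$, and let $0<s\leq d$. Call $E\subseteq\Sigma$ \emph{$s$-ubiquitous} if there are a nonempty open set $V\subseteq\Sigma$, points $z_i\in\Sigma$, and radii $r_i\to0$ such that
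\begin{enumerate}
\item almost every point of $V$ lies in infinitely many of the balls $B(z_i,r_i)$, and
\item $E$ contains each point of $V$ that lies in infinitely many of the balls $B(z_i,r_i^{d/s})$.
\end{enumerate}
These are the hypotheses of the mass transference principle of Beresnevich and Velani~\cite{BerVel}, whose conclusion is that $\dimH(E)\geq s$. No arithmetic structure is assumed of the centers, and $E$ need not be analytic. Put
\[\gamma(s)=\max\Big\{d-s,\ d+1-\frac{d+2}{d}\,s\Big\}=n-s-\min\Big\{1,\frac{2s}{d}\Big\}\,.\]

\begin{thm}\label{thm:main}
Let $d\geq4$ and $1<s\leq d-1$. Let $\Sigma\subseteq\R^{d+1}$ be a smooth hypersurface with nowhere vanishing Gaussian curvature. If $E\subseteq\Sigma$ is $s$-ubiquitous, then
\[\dimH\{e\in S^{d}:|\proj_e E|=0\}\leq\gamma(s)\,.\]
\end{thm}

Our second theorem shows that both branches of $\gamma$ are correct.

\begin{thm}\label{thm:sharp}
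For all $d\geq4$ and $1<s\leq d-1$, the paraboloid contains an $s$-ubiquitous Borel set of Hausdorff dimension $s$ for which equality holds in Theorem~\ref{thm:main}.
\end{thm}

The branches meet at $s=d/2$, where $\gamma(s)=d/2$. We therefore reach the conjectured threshold for pinned distances.

\begin{cor}\label{cor:pinned}
Let $d\geq4$, and let $E\subseteq\R^d$ be $s$-ubiquitous. If $1<s\leq d-1$, then $\dimH\{y\in\R^d:|\Delta_y(E)|=0\}\leq\gamma(s)$. If $s>d/2$, then $|\Delta_y(E)|>0$ for some $y\in E$.
\end{cor}

We also prove a version for finite sets (Corollary~\ref{cor:finite}) and a pointwise version in the manner of~\cite{LutzStull} (Theorem~\ref{thm:point}). Informally, the latter says that if the first \emph{half} of the digits of $x$ are random, then \emph{all} of the digits of $\|x-y\|$ are random given $y$, for any independent pin $y$ of dimension greater than $d/2$. We do not prove the pinned conjecture for general Borel sets, and our argument does not apply when $d\leq3$.

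All of the upper bounds come from one estimate, Theorem~\ref{thm:chords}, which counts pairs of chords $u,v$ of the hypersurface with $u\approx\lambda v$. For $\lambda=1$ this is an additive energy, and the sharp bound for separated sets follows from the decoupling theorem of Bourgain and Demeter~\cite{BouDem}. We show that the same bound holds for all of the ratios $\lambda$ \emph{together}. Several ingredients of the proof are borrowed. Alternating a high--low frequency decomposition with a thickening step is the idea of Guth, Solomon and Wang~\cite{GSW} for well-spaced sets, and it is also central to~\cite{OpenAI,ILLLR}. The separation of transverse from non-transverse interactions is due to Bourgain and Guth~\cite{BouGut}. Comparing a quadratic exponential sum at two frequencies is familiar from the work of Bentkus and G\"otze~\cite{BenGot} on lattice points. What we add is to keep the average over $\lambda$ throughout the induction, where it supplies one more direction of orthogonality at every step.

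\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq4$ and $n=d+1$. We write vectors in $\R^n$ as $u=(u',u_n)$ with $u'\in\R^d$. A \emph{dyadic} number is an integer power of $2$.

\subsection{Surfaces, Measures, and Chords}

Fix $\Lambda\geq1$. A $C^1$ function $\varphi:[0,1]^d\to\R$ is \emph{admissible} if $\|\nabla\varphi(0)\|\leq\Lambda$ and
\[\Lambda^{-1}\|x-z\|\leq\|\nabla\varphi(x)-\nabla\varphi(z)\|\leq\Lambda\|x-z\|\]
for all $x,z$. Let $\tilde x=(x,\varphi(x))$. Implied constants in $\lesssim$ and $O(\cdot)$ may depend on $d$, on $\Lambda$, and on any subscripts. For $\omega\in S^{n-1}$, the gradient of $x\mapsto\omega\cdot\tilde x$ is
\[a_\omega(x)=\omega'+\omega_n\nabla\varphi(x)\,.\]

For dyadic $\rho\leq1$, a Borel measure $\mu$ on $[0,1)^d$ is \emph{$\rho$-uniform} if $\mu(Q)\leq\rho^d$ for every dyadic cube $Q$ of side $\rho$. Such a measure has mass at most $1$ and is also uniform at every larger scale. Nothing is assumed about its behavior at smaller scales. The \emph{chord measure} $\nu$ of $\mu$ is the image of $\mu\times\mu$ under $(x,z)\mapsto\tilde x-\tilde z$. If $\mu$ is $\rho$-uniform, then
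\begin{equation}\label{eq:short}
\nu\{\|u\|\leq\ell\}\lesssim\ell^d\qquad\text{for all }\ell\geq\rho\,.
\end{equation}
Our central quantity is
\[T(\mu,\delta)=\int_{1/4}^{4}(\nu\times\nu)\{(u,v):\|u-\lambda v\|\leq\delta\}\,d\lambda\,.\]

\begin{obs}\label{obs:cover}
If $S\subseteq\R^n$ is covered by $N$ balls of radius $\delta$, then
\[\int_{1/4}^4(\nu\times\nu)\{u-\lambda v\in S\}\,d\lambda\lesssim N\,T(\mu,\delta)\,.\]
\end{obs}
\begin{proof}
Let $m$ be the image of $\mu\times\mu$ under $(x,z)\mapsto\tilde x+\lambda\tilde z$. Then $u-\lambda v$ is distributed as $p-q$ is under $m\times m$. Tile $\R^n$ by cubes $Q$ of diameter $\delta$. By Cauchy--Schwarz, any ball $B$ of radius $\delta$ satisfies
\[(m\times m)\{p-q\in B\}\lesssim\sum_Qm(Q)^2\leq(m\times m)\{\|p-q\|\leq\delta\}\,.\qedhere\]
\end{proof}

It will be useful to express $T$ as a sum of squares. Let $\delta$ be dyadic. For each dyadic $\ell\geq\delta$, partition $S^{n-1}$ into Borel pieces of diameter at most $\delta/(4\ell)$, each containing a cap of comparable radius. A \emph{$\delta$-cell of length $\ell$} is the set of $u$ with $\ell\leq\|u\|<2\ell$ and with direction in one such piece. For a finite measure $\sigma$ on $\{\|u\|\geq\delta\}$, let
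\[\cB_\delta(\sigma)=\sum_C\frac{\delta}{\ell(C)}\,\sigma(C)^2\,,\]
where the sum is over all $\delta$-cells.

\begin{lem}\label{lem:cells}
Let $\delta$ and $\sigma$ be as above.
\begin{enumerate}
\item[\textup{(i)}] If $u,v$ lie in one $\delta$-cell, then $\|u-\lambda_0v\|\leq\delta/2$ for some $\lambda_0\in[1/2,2]$.
\item[\textup{(ii)}] $\displaystyle\int_{1/8}^8(\sigma\times\sigma)\{\|u-\lambda v\|\leq2\delta\}\,d\lambda\lesssim\cB_\delta(\sigma)$.
\item[\textup{(iii)}] If $\delta'\geq\delta$ is dyadic and $\sigma\leq\nu$ is carried by $\{\|u\|\geq\delta'\}$, then $\cB_\delta(\sigma)\leq2(\delta/\delta')\,T(\mu,\delta')$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), take $\lambda_0=\|u\|/\|v\|$. For (ii), suppose that $u$ lies in a cell of length $\ell$, that $\|v\|\geq\delta$, and that $\|u-\lambda v\|\leq2\delta$ for some $\lambda\in[1/8,8]$. Then $\|v\|$ is comparable to $\ell$, the directions of $u$ and $v$ differ by $O(\delta/\ell)$, and the set of such $\lambda$ has measure $O(\delta/\ell)$. So each cell interacts with $O(1)$ cells, and (ii) follows from $2ab\leq a^2+b^2$.

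For (iii), let $u,v$ lie in one cell of length $\ell\geq\delta'$. By (i), we have $\|u-\lambda v\|\leq\delta'$ whenever $|\lambda-\lambda_0|\leq\delta'/(4\ell)$. These $\lambda$ form a subinterval of $[1/4,4]$ of length $\delta'/(2\ell)$.
\end{proof}

\subsection{Fourier Transforms}

For a Borel set $\tau\subseteq[0,1)^d$, let
\[U_\tau(\xi)=\int_\tau\exp(-2\pi i\,\xi\cdot\tilde x)\,d\mu(x)\,,\]
and let $U=U_{[0,1)^d}$, so that $\hat\nu=|U|^2$. Fix a Schwartz function $h$ on $\R^n$ with $|h|\geq1$ on $B(0,2)$ and $\supp\hat h\subseteq B(0,1/2)$, and put $w=|h|^2$. Since $\mathbf 1_{\|p\|\leq\delta}\leq w(p/\delta)$, Fourier inversion gives
\begin{equation}\label{eq:toFourier}
T(\mu,\delta)\lesssim\delta^n\int_{1/4}^4\int_{\|\xi\|\leq1/\delta}|U(\xi)U(\lambda\xi)|^2\,d\xi\,d\lambda\,.
\end{equation}
In the other direction, $\hat w$ is bounded and supported in the unit ball. Hence every finite symmetric measure $\sigma$ satisfies
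\begin{equation}\label{eq:fromFourier}
\delta^n\int w(\delta\xi)\,\hat\sigma(\xi)\,\hat\sigma(\lambda\xi)\,d\xi\lesssim(\sigma\times\sigma)\{\|u-\lambda v\|\leq\delta\}\,.
\end{equation}

The image of $\mu$ under $x\mapsto e\cdot\tilde x$, which we call $\mu_e$, has Fourier transform $t\mapsto U(te)$. If $S\subseteq\R$ is covered by $N$ intervals of length $\delta$, then Cauchy--Schwarz and the same inversion argument on the line give
\begin{equation}\label{eq:energy}
\mu_e(S)^2\lesssim N\delta\int_{|t|\leq1/\delta}|U(te)|^2\,dt\,.
\end{equation}

\subsection{Kolmogorov Complexity}

This material is needed only in Section~\ref{ssec:point}, and our notation is that of~\cite{LutzStull}. Let $K^A$ denote prefix-free complexity relative to an oracle $A$, and let $A'$ be the Turing jump of $A$. For a point $x$ in a Euclidean space, $K^A_r(x)$ is the least complexity of a rational point within $2^{-r}$ of $x$, and $\dim^A(x)=\liminf_{r\to\infty}K^A_r(x)/r$. Truncating each coordinate of $x$ after $r$ binary digits gives a point $x\uhr r$ with $K^A(x\uhr r)=K^A_r(x)+O(\log r)$. We use Kraft's inequality, the coding theorem, and symmetry of information in their standard forms~\cite{LiVit}.

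\section{Bounding the Number of Parallel Chords}\label{sec:chords}

This section is devoted to the following estimate.

\begin{thm}\label{thm:chords}
Let $\varphi$ be admissible, let $\rho,\delta\leq1$ be dyadic with $\rho^2\leq\delta$, and let $\mu$ be $\rho$-uniform. Then for every $\ve>0$,
\[T(\mu,\delta)\lesssim_\ve\delta^{-\ve}F(\rho,\delta)\,,\qquad\text{where }F(\rho,\delta)=\rho^d\delta^2+\delta^{d+1}\,.\]
\end{thm}

Let $M(\delta)$ be the supremum of $T(\mu,\delta)/F(\rho,\delta)$ over all $\varphi$, $\rho$, and $\mu$ as in the theorem. Trivially $M(\delta)\leq4\delta^{-d-1}$. We will bound $M(\delta)$ in terms of its values at coarser scales. The argument has two parts, whose effects cancel exactly.
\begin{enumerate}
\item By rescaling, chords that lie within cubes of side $1/K$ contribute only a $K^{2-d}$ fraction of the desired bound.
\item By orthogonality, we may restrict our attention to such chords at the cost of a factor $K^{d-2}$.
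\end{enumerate}

For dyadic $K\geq2$, a \emph{$K$-cube} is a dyadic subcube of $[0,1)^d$ of side $1/K$. Let $\nu_\tau$ be the chord measure of $\mu|_\tau$. Summing over the $K$-cubes $\tau$, define
\[\nu_K=\sum_\tau\nu_\tau\,,\qquad G_K=\hat\nu_K=\sum_\tau|U_\tau|^2\,,\]
and
\[S(K)=\delta^n\int_{1/8}^8\int w(\delta\xi)\,G_K(\xi)\,G_K(\lambda\xi)\,d\xi\,d\lambda\,.\]
In the next two lemmas, $\varphi$, $\rho$, $\delta$, and $\mu$ are as in Theorem~\ref{thm:chords}.

\begin{lem}\label{lem:rescale}
Suppose that $K^2\delta\leq1$, and let $\delta'=\max\{K\delta,K^2\rho^2\}$. Then
\[S(K)\lesssim\big(K^{2d}+K^{2-d}M(\delta')\big)F(\rho,\delta)\,.\]
\end{lem}
\begin{proof}
Note that $K\delta\leq\delta'\leq K^2\delta\leq1$ and $K\rho\leq1$. By~\eqref{eq:fromFourier},
\[S(K)\lesssim\int_{1/8}^8(\nu_K\times\nu_K)\{\|u-\lambda v\|\leq\delta\}\,d\lambda\,.\]
Let $\ell_0=\max\{\rho,K\delta\}$. If one of $u,v$ is shorter than $\ell_0$, then both have length $O(\ell_0)$. By~\eqref{eq:short}, such pairs contribute $O(\ell_0^{2d})$. Because $d\geq4$, we have $\rho^{2d}\leq\rho^d\delta^2$, and so $\ell_0^{2d}\leq K^{2d}F(\rho,\delta)$. By Lemma~\ref{lem:cells}(ii), the remaining pairs contribute at most a constant times
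\begin{equation}\label{eq:long}
\sum_{\ell(C)\geq\ell_0}\frac{\delta}{\ell(C)}\Big(\sum_\tau\nu_\tau(C)\Big)^2\,.
\end{equation}

We first show that each of these cells $C$ is charged by $O(K^{d-1})$ of the measures $\nu_\tau$. Let $c_\tau$ be the lower corner of $\tau$. Every chord $u$ of $\tau$ satisfies
\[|u_n-\nabla\varphi(c_\tau)\cdot u'|\lesssim\|u\|/K\,.\]
Let $\theta$ be the direction of some chord in $C$, so that $\|\theta'\|\gtrsim1$. Directions in $C$ differ by at most $\delta/\ell_0\leq1/K$. Hence $\nu_\tau(C)>0$ implies $|\theta_n-\nabla\varphi(c_\tau)\cdot\theta'|\lesssim1/K$, which confines $\nabla\varphi(c_\tau)$ to a slab of width $O(1/K)$. The points $\nabla\varphi(c_\tau)$ are bounded and $(\Lambda K)^{-1}$-separated, and the claim follows. By Cauchy--Schwarz, \eqref{eq:long} is at most a constant times
\begin{equation}\label{eq:overlap}
K^{d-1}\sum_\tau I_\tau\,,\qquad\text{where }I_\tau=\sum_{\ell(C)\geq\ell_0}\frac{\delta}{\ell(C)}\,\nu_\tau(C)^2\,.
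\end{equation}

Now fix $\tau$ and write $c=c_\tau$. The function
\[\varphi^\tau(x)=K^2\big(\varphi(c+x/K)-\varphi(c)-\nabla\varphi(c)\cdot x/K\big)\]
is admissible. The image $\mu^\tau$ of $K^d\mu|_\tau$ under $x\mapsto K(x-c)$ is $K\rho$-uniform. Its chord measure, taken with respect to $\varphi^\tau$, is the image of $K^{2d}\nu_\tau$ under the linear map
\[Lu=\big(Ku',\ K^2(u_n-\nabla\varphi(c)\cdot u')\big)\,.\]

Let $u,v$ be chords of $\tau$ in one cell of length $\ell\geq\ell_0$, and take $\lambda_0$ from Lemma~\ref{lem:cells}(i). The first $d$ coordinates of $L(u-\lambda_0v)$ are $O(K\delta)$, and the last is $O(K^2\delta)$. Since $Lv$ is a chord of an admissible graph, $\|Lv\|\lesssim K\ell$. It follows that whenever
\[|\lambda-\lambda_0|\leq\frac{\delta'}{4K\ell}\,,\]
the vector $L(u-\lambda v)$ lies in a fixed box with $d$ sides $O(\delta')$ and one side $O(K^2\delta)$. We have $\delta'\leq K\ell_0$, so these $\lambda$ form a subinterval of $[1/4,4]$. Its length is $\delta/\ell$ times $\delta'/(2K\delta)$. The box is covered by $O(K^2\delta/\delta')$ balls of radius $\delta'$, so Observation~\ref{obs:cover} gives
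\[I_\tau\lesssim\frac{K\delta}{\delta'}\cdot\frac{K^2\delta}{\delta'}\cdot K^{-4d}\,T(\mu^\tau,\delta')\leq K^{3-4d}M(\delta')\Big(\frac{\delta}{\delta'}\Big)^2F(K\rho,\delta')\,.\]
The second inequality is valid because $(K\rho)^2\leq\delta'$. Finally, we have $(\delta')^{d-1}\leq(K\delta)^{d-1}+(K\rho)^d$, and therefore
\[\Big(\frac{\delta}{\delta'}\Big)^2F(K\rho,\delta')=K^d\rho^d\delta^2+\delta^2(\delta')^{d-1}\leq2K^dF(\rho,\delta)\,.\]
There are $K^d$ cubes, so~\eqref{eq:overlap} is at most a constant times
\[K^{(d-1)+d+(3-4d)+d}M(\delta')F(\rho,\delta)=K^{2-d}M(\delta')F(\rho,\delta)\,.\qedhere\]
\end{proof}

We turn to orthogonality. The product $U(\xi)U(\lambda\xi)$ is a superposition of waves with phases $\xi\cdot(\tilde x+\lambda\tilde z)$. Integration in $\xi$ separates pairs $(x,z)$ with different values of $\tilde x+\lambda\tilde z$, and integration in $\lambda$ separates pairs with different values of $\xi\cdot\tilde z$. These are $d+2$ conditions on $2d$ variables. They are independent exactly when
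\[J_\omega(x,z)=\big\|a_\omega(z)\wedge(\nabla\varphi(x)-\nabla\varphi(z))\big\|\,,\qquad\omega=\xi/\|\xi\|\,,\]
is nonzero. The function $J_\omega$ is Lipschitz. It is also symmetric, because $a_\omega(x)-a_\omega(z)$ is a multiple of $\nabla\varphi(x)-\nabla\varphi(z)$. We say that two $K$-cubes $\alpha,\beta$ are \emph{transverse at $\xi$} if $J_\omega\geq1/K$ on all of $\alpha\times\beta$.

\begin{lem}\label{lem:transverse}
Let $K_0\leq K_1\leq K_2$ be dyadic, with $K_2\geq100n$. Let $\alpha,\beta$ be $K_1$-cubes, and let $\Omega$ be the set of $\xi$ with $1/K_0\leq\delta\|\xi\|\leq1$ at which they are transverse. Then
\[\delta^n\int_{1/4}^4\int_\Omega|U_\alpha(\xi)U_\beta(\lambda\xi)|^2\,d\xi\,d\lambda\lesssim_{K_1}K_2^{d-2}S(K_2)+O_{K_2}(\delta^{d+1})\,.\]
\end{lem}
\begin{proof}
Write $K=K_2$. Tile $(\xi,\lambda)$-space by boxes with side $1/(K\delta)$ in each coordinate of $\xi$ and side $1/K$ in $\lambda$. Consider a box that contains a point $(\xi_0,\lambda_0)\in\Omega\times[1/4,4]$, and let $\omega=\xi_0/\|\xi_0\|$. Let $0\leq\chi\leq1$ be a standard smooth cutoff that equals $1$ on the box and is supported on its double. Expand
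\[U_\alpha(\xi)U_\beta(\lambda\xi)=\sum_pW_p(\xi,\lambda)\,,\qquad W_p(\xi,\lambda)=U_\sigma(\xi)U_\tau(\lambda\xi)\,,\]
where $p=\sigma\times\tau$ ranges over the products of $K$-cubes $\sigma\subseteq\alpha$ and $\tau\subseteq\beta$.

The integral $\int\chi W_p\overline{W_q}$ is a superposition, over $(x_1,z_1)\in p$ and $(x_2,z_2)\in q$, of the integrals
\begin{equation}\label{eq:osc}
\iint\chi(\xi,\lambda)\exp\big(-2\pi i\,\xi\cdot(u+\lambda v)\big)\,d\xi\,d\lambda\,,
\end{equation}
where $u=\tilde x_1-\tilde x_2$ and $v=\tilde z_1-\tilde z_2$. For a large constant $C$, call $p$ and $q$ \emph{related} if some such points satisfy both
\[\|u+\lambda_0v\|\leq C/K\qquad\text{and}\qquad|\delta\xi_0\cdot v|\leq C/K\,.\]

When the box is rescaled to unit size, the phase in~\eqref{eq:osc} becomes $\delta^{-1}$ times a quadratic polynomial with bounded coefficients. The gradient of this polynomial is $K^{-1}(u+\lambda v,\ \delta\xi\cdot v)$. For unrelated $p$ and $q$, its norm is at least $K^{-2}$ on the support of $\chi$. Repeated integration by parts then bounds~\eqref{eq:osc} by $O_{K}(\delta^{d+1})$ times the volume of the box. The boxes in question have total volume $O(\delta^{-n})$, so unrelated pairs account for the error term in the lemma.

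If $q$ is related to $p$, then $q$ is contained in a set of the form
\[\big\{(x,z)\in\alpha\times\beta:\ \|\tilde x+\lambda_0\tilde z-b\|\lesssim K_1/K,\ \ |\omega\cdot\tilde z-t|\lesssim K_1/K\big\}\,,\]
where $b$ and $t$ depend only on $p$ and the box. By Lemma~\ref{lem:volume} in the Appendix, this set has volume $O_{K_1}(K^{-d-2})$. Each $q$ has volume $K^{-2d}$, so $p$ is related to $O_{K_1}(K^{d-2})$ products. Thus the related pairs contribute
\[O_{K_1}(K^{d-2})\int\chi\sum_p|W_p|^2\leq O_{K_1}(K^{d-2})\iint\chi\,G_K(\xi)G_K(\lambda\xi)\,d\xi\,d\lambda\,.\]
The cutoffs have bounded overlap and are supported where $\|\xi\|\leq2/\delta$ and $\lambda\in[1/8,8]$. Summing over the boxes finishes the proof.
\end{proof}

It remains to deal with the interactions that are not transverse and to close the induction.

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
Let $K_0\leq K_1\leq K_2$ be large dyadic numbers, to be chosen in that order. Assume that $\delta\leq K_2^{-2}$, and write $F=F(\rho,\delta)$. We estimate the right side of~\eqref{eq:toFourier}.

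\emph{Low frequencies.} By~\eqref{eq:fromFourier} at scale $K_0\delta$, the region $\delta\|\xi\|\leq1/K_0$ contributes at most a constant times
\[K_0^{-n}\,T(\mu,K_0\delta)\leq K_0^{-n}M(K_0\delta)F(\rho,K_0\delta)\leq M(K_0\delta)\,F\,.\]

\emph{Cubes near the critical point.} Fix $\lambda$ and any other $\xi$, and let $\omega=\xi/\|\xi\|$. Call a $K_0$-cube \emph{critical} if $\|a_\omega\|<1/K_0$ somewhere on it. If a critical cube exists, then $|\omega_n|\gtrsim1$, so $a_\omega$ is bi-Lipschitz. Hence there are $O(1)$ critical cubes. Write $U=U^0+U^1$, where $U^0$ is the contribution of the critical cubes. The same cubes are critical for $\lambda\xi$, and $|U^0|^2\lesssim G_{K_0}$. Therefore
\begin{align*}
|U(\xi)U(\lambda\xi)|^2\lesssim{}&|U^1(\xi)U^1(\lambda\xi)|^2+G_{K_0}(\xi)G_{K_0}(\lambda\xi)\\
&+|U(\xi)|^2G_{K_0}(\lambda\xi)+G_{K_0}(\xi)|U(\lambda\xi)|^2\,.
\end{align*}
The second term contributes at most $S(K_0)$. To handle the third, insert the weight $w(\delta\xi)$, extend the integral to all $\xi$, and expand $|U|^2=\sum U_\sigma\overline{U_\tau}$ over pairs of $K_0$-cubes. The measure $\nu_{K_0}$ is supported within $O(1/K_0)$ of the origin, and $\hat w$ is supported in the unit ball. So the integral of a term vanishes unless $\dist(\sigma,\tau)\lesssim1/K_0$, and the absolute values of the surviving terms $U_\sigma\overline{U_\tau}$ sum to $O(G_{K_0})$. Thus the third term contributes $O(S(K_0))$, and the fourth is treated in the same way.

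\emph{The remaining cubes.} Consider the $K_1$-cubes that are not contained in a critical cube. We claim that each such cube $\beta$ is transverse to all but $O(K_0^{d-1}K_1)$ of them. Indeed, if $\alpha$ is not transverse to $\beta$, then $J_\omega(c_\alpha,c_\beta)\lesssim1/K_1$. Since $\|a_\omega(c_\beta)\|\geq1/K_0$, the point $\nabla\varphi(c_\alpha)$ lies within $O(K_0/K_1)$ of a line determined by $\beta$. The claim follows because these points are bounded and $(\Lambda K_1)^{-1}$-separated.

Among these cubes, let $\alpha^*$ maximize $|U_\alpha(\xi)|$ and let $\beta^*$ maximize $|U_\beta(\lambda\xi)|$. Write $U^1(\xi)=N_1+R_1$, where $R_1$ collects the cubes transverse to $\beta^*$. Likewise write $U^1(\lambda\xi)=N_2+R_2$, where $R_2$ collects the cubes transverse to $\alpha^*$. Then
\[U^1(\xi)U^1(\lambda\xi)=N_1N_2+R_1U^1(\lambda\xi)+N_1R_2\,.\]
We bound $N_1N_2$ using the claim and Cauchy--Schwarz. For the other two terms we use $|U^1(\lambda\xi)|\leq K_1^d|U_{\beta^*}(\lambda\xi)|$ and $|N_1|\leq K_1^d|U_{\alpha^*}(\xi)|$. This gives
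\[|U^1(\xi)U^1(\lambda\xi)|^2\lesssim K_0^{2d-2}K_1^2\,G_{K_1}(\xi)G_{K_1}(\lambda\xi)+K_1^{4d}\sum_{\alpha,\beta}|U_\alpha(\xi)U_\beta(\lambda\xi)|^2\,,\]
where the sum is over the pairs that are transverse at $\xi$.

\emph{The induction.} Combining these estimates with Lemma~\ref{lem:transverse}, we obtain
\begin{align*}
T(\mu,\delta)\lesssim{}&M(K_0\delta)F+S(K_0)+K_0^{2d-2}K_1^2S(K_1)\\
&+O_{K_1}\big(K_2^{d-2}S(K_2)\big)+O_{K_2}(F)\,.
\end{align*}
Let $M^*(\delta)$ be the maximum of $M$ over the dyadic scales in $[\delta,1]$. Apply Lemma~\ref{lem:rescale} three times, and use $K_1^{4-d}\leq1$. After taking the supremum over $\varphi$, $\rho$, and $\mu$, we have
\[M(\delta)\leq C_0M^*(K_0\delta)+C_1M^*(K_1\delta)+C_2M^*(K_2\delta)+C_3\,,\]
where $C_i$ depends only on $d$, $\Lambda$, and those $K_j$ with $j<i$. Choose $K_0$, $K_1$, $K_2$ in turn so that $C_iK_i^{-\ve}\leq1/4$. Then choose $C\geq4C_3$ so large that $M(\delta)\leq C\delta^{-\ve}$ for all $\delta>K_2^{-2}$. By induction on the scale, this inequality holds for every dyadic $\delta\leq 1$.
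\end{proof}

\section{Projection Theorems}\label{sec:proj}

Theorem~\ref{thm:chords} controls the second moment, over all directions, of the energy
\[P_\delta(e)=\int_{1/\delta}^{2/\delta}|U(te)|^2\,dt\]
that the projection $\mu_e$ has at scale $\delta$. The next theorem records this in the form that we will use.

\begin{thm}\label{thm:engine}
Let $\varphi$ be admissible, $1<s\leq d-1$, and $\ve>0$. Let $\delta\leq1$ be dyadic, let $\rho$ be the largest dyadic number with $\rho\leq\delta^{s/d}$, and let $\mu$ be $\rho$-uniform. There is a constant $C=C(d,\Lambda)$ such that for every $H\geq C\delta^{s-1}$, the set $\{e\in S^{n-1}:P_\delta(e)>H\}$ can be covered by
\[O_\ve\big(H^{-2}\delta^{-\gamma(s)-\ve}\big)\]
balls of radius $\delta$.
\end{thm}
\begin{proof}
It suffices to bound the size of a $\delta$-separated subset $Z$. Let $\sigma$ be the restriction of $\nu$ to $\{\|u\|\geq\rho\}$, and for $y\in\R^n$ let
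\[R(y)=\int_{1/(2\delta)}^{2/\delta}\hat\sigma(ty)\,dt\,.\]
By~\eqref{eq:short}, $\hat\sigma=|U|^2+O(\delta^s)$. So for $e\in Z$ and $1\leq b\leq2$,
\[|R(be)|\geq\tfrac12P_\delta(e)-O(\delta^{s-1})\geq H/4\,,\]
provided that $C$ is large. The points $be$, with $e\in Z$ and $b\in[1,2]\cap\delta\Z$, are $\delta$-separated. The Fourier transform of $Rh$ is supported in a ball of radius $O(1/\delta)$. The Plancherel--P\'olya sampling inequality therefore gives
\[(\#Z)\,\delta^{-1}H^2\lesssim\delta^{-n}\int|R|^2w\,.\]
Expand $|R|^2$ and integrate in $y$. A term with parameters $t_1,t_2,u,v$ vanishes unless $\|t_1u-t_2v\|\leq1$. Substituting $\lambda=t_2/t_1$ and applying Lemma~\ref{lem:cells}(ii), we find that
\[\int|R|^2w\lesssim\delta^{-2}\int_{1/4}^4(\sigma\times\sigma)\{\|u-\lambda v\|\leq2\delta\}\,d\lambda\lesssim\delta^{-2}\cB_\delta(\sigma)\,.\]
Thus $\#Z\lesssim H^{-2}\delta^{-d-2}\cB_\delta(\sigma)$.

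Now use Lemma~\ref{lem:cells}(iii) and Theorem~\ref{thm:chords} at the scale $\delta'=\max\{\delta,\rho^2\}$. If $\rho^2\leq\delta$, then since $s\leq d-1$,
\[\cB_\delta(\sigma)\lesssim T(\mu,\delta)\lesssim_\ve\delta^{s+2-\ve}\,.\]
If $\rho^2>\delta$, then
\[\cB_\delta(\sigma)\lesssim\delta\rho^{-2}\,T(\mu,\rho^2)\lesssim_\ve\delta^{1-\ve}\rho^{d+2}\leq\delta^{1+s(d+2)/d-\ve}\,.\]
These two cases give the two branches of $\gamma$.
\end{proof}

\subsection{Projections of Ubiquitous Sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=d/s$. After a similarity of $\R^n$, a small part of $V$ is the graph of a smooth admissible function $\varphi$; this is where we use the curvature hypothesis. In these coordinates there are a constant $0<c<1$ and closed balls $B_i=\overline B(x_i,r_i)\subseteq\R^d$, with $r_i\to0$, that have two properties. Almost every $x\in(0,1)^d$ lies in infinitely many $B_i$, and $\tilde x\in E$ whenever $x\in(0,1)^d$ lies in infinitely many of the balls $B_i^*=B(x_i,cr_i^a)$.

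Fix two disjoint closed cubes in $(0,1)^d$. The field $a_e$ has at most one zero. So by compactness there is a $c'>0$ such that, for every $e$, we have $\|a_e\|\geq c'$ on one of the two cubes. It is therefore enough to treat one cube $Q$ and the set $\Omega$ of directions for which $\|a_e\|\geq c'$ on $Q$.

Fix $\kappa>\gamma(s)$. For a function $f$ on $Q$, write $f_e$ for the image of the measure $f\,dx$ under $x\mapsto e\cdot\tilde x$. Let $\mathcal H^\kappa_\infty$ denote Hausdorff content.

\emph{Claim.} Let $m\in\N$, and let $f\geq0$ be smooth and supported in $Q$. Then there are a smooth function $g\geq0$ and a set $Z$ with $\mathcal H^\kappa_\infty(Z)\leq2^{-m}$ such that
\[\supp g\subseteq\supp f\cap\bigcup_{i\geq m}B_i^*\,,\qquad\int g\geq\int f-2^{-m-1}\,,\]
and $g_e-f_e$ has total variation at most $2^{-m}$ for every $e\in\Omega\setminus Z$.

In the proof of the claim, constants may depend on $f$, $\varphi$, $c$, $c'$, $s$, and $\kappa$. Choose $s'\in(1,s)$ and $0<\eta<\min\{1,s'-1\}$ with $\gamma(s')+4\eta<\kappa$, and let $a'=d/s'>a$. Let $r_*$ be small. By Vitali's covering theorem, there is a finite disjoint family of balls $B_i\subseteq\{f>0\}$, with $i\geq m$ and $r_i\leq r_*$, that carries all but $2^{-m-1}$ of the mass of $f$. Form $g$ by moving the mass of $f$ in each of these $B_i$ to a rescaled copy of a fixed smooth bump, compactly supported in $B_i^*$. The first two requirements are then satisfied.

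For dyadic $r$, let $f^r$ and $g^r$ be the parts of $f$ and $g$ belonging to the chosen balls with $r\leq r_i<2r$. We estimate the $L^2$ norm of $g^r_e-f^r_e$ by Plancherel's theorem, using three facts.
\begin{enumerate}
\item Mass has been moved a distance $O(r)$, so the Fourier transform of $g^r_e-f^r_e$ at $t$ is $O(r|t|)$. The frequencies $|t|\leq2r^{-1/2}$ contribute $O(r^{1/2})$ to the squared norm.
\item For $e\in\Omega$, integration by parts on each bump shows that the Fourier transform of $g^r_e$ is $O_N((r^a|t|)^{-N})$ for every $N$. The frequencies $|t|\geq r^{-a'}$ contribute $O(r)$ to the squared norm of $g^r_e$.
\item Up to a constant factor, $f^r\,dx$ is $\rho$-uniform for every $\rho$, and $g^r\,dx$ is $\rho$-uniform for every $\rho\geq r/2$. So Theorem~\ref{thm:engine}, with exponent $s'$ and $H=\delta^\eta$, applies to $f^r$ at all dyadic $\delta\leq r^{1/2}$, and to $g^r$ at all dyadic $\delta\in[r^{a'},r^{1/2}]$. At each such scale, the energy $P_\delta(e)$ is $O(\delta^\eta)$ outside $O(\delta^{-\gamma(s')-3\eta})$ balls of radius $\delta$.
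\end{enumerate}
Summing over $\delta$, we conclude that $\|g^r_e-f^r_e\|_2^2\lesssim r^{\eta/2}$ for all $e\in\Omega$ outside a set of content $O(r^{\eta/2})$. These functions are supported in a bounded interval, so their $L^1$ norms are $O(r^{\eta/4})$. Summing over dyadic $r\leq r_*$ and taking $r_*$ small proves the claim.

Begin with a smooth probability density $f^{(0)}$ on $Q$. Apply the claim for $m=1,2,\ldots$ to obtain densities $f^{(m)}$, each of mass at least $1/2$, and sets $Z_m$. The supports of the $f^{(m)}$ decrease to a compact set whose lift is contained in $E$. The set $Z_\infty$ of directions lying in infinitely many $Z_m$ has $\mathcal H^\kappa_\infty(Z_\infty)=0$.

Let $e\in\Omega\setminus Z_\infty$. The measures $f^{(m)}_e$ are absolutely continuous, and they converge in total variation. Their limit is a nonzero absolutely continuous measure, and by compactness its support is contained in $\proj_eE$. Hence the exceptional directions in $\Omega$ have dimension at most $\kappa$. Letting $\kappa$ decrease to $\gamma(s)$ completes the proof.
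\end{proof}

\subsection{Pinned Distances}

\begin{proof}[Proof of Corollary~\ref{cor:pinned}]
The lift of $E$ to the paraboloid is $s'$-ubiquitous for every $s'<s$. The map $y\mapsto e(y)$ in~\eqref{eq:pin} is a diffeomorphism onto a hemisphere, and $\Delta_y(E)$ is null exactly when the projection of the lift in direction $e(y)$ is null. The first statement now follows from Theorem~\ref{thm:main} and the continuity of $\gamma$.

If $s>d/2$, then the exceptional pins have dimension at most $\gamma(d/2)=d/2$. On the other hand, $\dimH(E)\geq s$ by the mass transference principle~\cite{BerVel}. So some point of $E$ is not exceptional.
\end{proof}

For finite sets we obtain a pinned, higher-dimensional counterpart of the planar distance theorem in~\cite{GSW}. The grid shows that the exponent $2/d$ is optimal.

\begin{cor}\label{cor:finite}
Let $d\geq4$ and $c,\eta>0$. Let $X\subseteq[0,1)^d$ be a $cN^{-1/d}$-separated set of $N$ points. For all but $O_{c,\eta}(N^{1-\eta})$ points $y\in X$, the set $\Delta_y(X)$ contains $\gtrsim_{c,\eta}N^{2/d-2\eta}$ distances that are pairwise $N^{-2/d}$-separated.
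\end{cor}
\begin{proof}
Take $\varphi(x)=\|x\|^2$, and let $\mu$ be a small constant multiple of the uniform probability measure on $X$. For dyadic $\delta\in[N^{-2/d},1]$, apply Theorem~\ref{thm:engine} with $s=d/2$ and $H=N^\eta$. A ball of radius $\delta$ contains $e(y)$ for $O_c(N\delta^{d/2})$ points $y\in X$. Hence, for all but $O_{c,\eta}(N^{1-\eta})$ points $y$, we have $P_\delta(e(y))\leq N^\eta$ at each of these scales. For these $y$, apply~\eqref{eq:energy} at scale $N^{-2/d}$ to the support of $\mu_{e(y)}$.
\end{proof}

\subsection{A Pointwise Projection Theorem}\label{ssec:point}

In the following theorem, the first error term measures how far the leading digits of $x$ are from being random. The second measures how much the direction, together with the halting problem, reveals about $x$.

\begin{thm}\label{thm:point}
Let $1<s\leq d-1$, and let $\varphi$ be admissible and computable relative to $A$. Suppose that $e\in S^{n-1}$ satisfies $\dim^{A'}(e)>\gamma(s)$. Then for all $x\in[0,1)^d$ and $r\geq2$, with $k=\lceil sr/d\rceil$,
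\[K^{A,e}_r(e\cdot\tilde x)\geq r-2\big(dk-K^A_k(x)\big)-2\big(K^A_r(x)-K^{A',e}_r(x)\big)-O(\log r)\,,\]
where the implied constant does not depend on $x$ or $r$.
\end{thm}
\begin{proof}
Let $\mu$ give each point $p\in2^{-r}\Z^d\cap[0,1)^d$ the mass
\[2^{-dk-K^A(p\,\mid\,p\uhr k)}\,.\]
By Kraft's inequality $\mu$ is $2^{-k}$-uniform, and it is computable from $r$ relative to $A'$.

Choose $\eta>0$ with $\dim^{A'}(e)>\gamma(s)+2\eta$. For $j\leq r$, the set $\{\theta:P_{2^{-j}}(\theta)>1\}$ is effectively open relative to $A'$, uniformly in $j$ and $r$. By Theorem~\ref{thm:engine}, once $j$ exceeds a constant, this set is covered by $O(2^{(\gamma(s)+\eta)j})$ balls of radius $2^{-j}$. Enumerate the points of the grid $n^{-1}2^{-j}\Z^n$ that are within $2^{-j}$ of it. If the set contains $e$, this shows that
\[K^{A'}_j(e)\leq(\gamma(s)+\eta)j+O(\log r)\,,\]
which forces $j=O(\log r)$. We conclude that
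\[\int_{|t|\leq2^r}|U(te)|^2\,dt\leq r^{O(1)}\,.\]

Let $b=r-K^{A,e}_r(e\cdot\tilde x)$; we may assume that $b\geq0$. At most $2^{r-b}$ rationals $q$ satisfy $K^{A,e}(q)\leq r-b$. For a suitable constant $C$, let $W$ be the set of points $p$ such that $|e\cdot\tilde p-q|<C2^{-r}$ for one of these $q$. Then $W$ contains $x\uhr r$, and it can be enumerated from $r$ and $b$ relative to $(A,e)$. By~\eqref{eq:energy}, $\mu(W)\leq2^{-b/2}r^{O(1)}$. Hence
\begin{align*}
K^{A',e}_r(x)&\leq-\log\mu(\{x\uhr r\})-b/2+O(\log r)\tag*{[coding theorem]}\\
&=dk+K^A_r(x)-K^A_k(x)-b/2+O(\log r)\,.\tag*{[symmetry of information]}
\end{align*}
Solving for $b$ gives the theorem.
\end{proof}

\subsection{Sharpness}

Our examples are variants of the lattice constructions of Kaufman and Mattila~\cite{KauMat} and of Falconer~\cite{Falconer85}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $\gamma=\gamma(s)$, and note that $0<\gamma<d$. Let $q_y(x)=\|x\|^2-2x\cdot y$. Given $\eta=2^{-m}$, we will construct, for all small $\delta$, finite sets $X,Y\subseteq[0,1]^d$ with the following properties.
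\begin{enumerate}
\item[(a)] $\#X\lesssim_m\delta^{-s}$, and the balls of radius $\delta^{s/d}$ around $X$ cover all of $[0,1]^d$ except for a set of measure $O(\eta)$.
\item[(b)] For every $y\in Y$, the set $q_y(X)$ is covered by $O(\eta/\delta)$ intervals of length $\delta$.
\item[(c)] There is a number $\ell$, comparable to $\delta^{\gamma/d}$ with constants depending on $m$, such that any fixed cube $Q\subseteq[0,1]^d$ contains $\gtrsim|Q|\ell^{-d}$ points of $Y$ that are $\ell$-separated, once $\delta$ is small enough.
\end{enumerate}

Granting this, choose such sets $X_m,Y_m$ along a very rapidly decreasing sequence $\delta_m$. Let $E$ be the set of points of the paraboloid that lie within $C\delta_m$ of the lift of $X_m$ for infinitely many $m$. If the constant $C$ is large, then $E$ is $s$-ubiquitous by (a). The mass transference principle and the bound on $\#X_m$ give $\dimH(E)=s$.

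Using (c), build a Cantor set whose $m$\textsuperscript{th} stage consists of cubes of side $\delta_m$ centered at points of $Y_m$, with the children of each cube separated as in (c). By the mass distribution principle, applied to the measure that divides mass equally among children, this set has dimension at least $\gamma$. Let $y$ be one of its points. By (b), $q_y$ maps the $C\delta_m$-neighborhood of $X_m$ to a set of measure $O(2^{-m})$. Hence $|\proj_{e(y)}E|=0$ by the Borel--Cantelli lemma. It remains to construct $X$ and $Y$.

\emph{The case $s<d/2$.} Let $L=\lceil d\,\delta^{-s/d}\rceil$ and $N=\lfloor\eta/(\delta L^2)\rfloor$, both of which tend to infinity as $\delta\to0$. Within $[0,1]^d$, take
\[X=L^{-1}\Z^d\,,\qquad Y=\bigcup_{j\leq N}(jL)^{-1}\Z^d\,.\]
Property (a) is clear. If $y\in(jL)^{-1}\Z^d$, then $q_y(X)\subseteq(jL^2)^{-1}\Z$, which gives (b).

By Dirichlet's theorem, every point is within $O((jL)^{-1}N^{-1/d})$ of $(jL)^{-1}\Z^d$ for some $j\leq N$. Each $j$ accounts for an $O(1/N)$ fraction of a fixed cube $Q$. So for a small constant $c$, the values $j\leq cN$ account for less than a quarter of $Q$. For small $\delta$, it follows that half of $Q$ is within $O(\ell)$ of $Y\cap Q$, where $\ell=L^{-1}N^{-1-1/d}$. Since $\ell^{-d}=L^dN^{d+1}$ is comparable to $\delta^{-\gamma}$, a maximal $\ell$-separated subset of $Y\cap Q$ gives (c).

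\emph{The case $s\geq d/2$.} Let $\delta'=\delta/\eta$. Choose $N$ so large that, for all $\theta$ in a finite union $\Theta\subseteq\R/\Z$ of intervals of total length at least $1-\eta$, the points $0,\theta,\ldots,N\theta$ are $\eta$-dense in $\R/\Z$. Let $b=\delta^{s/d}/D$, where the constant $D\geq N+d$ is large in terms of $\eta$ and $\Theta$. Within $[0,1]^d$, take
\[X=\{x\in b\Z^d:\dist(\|x\|^2,\delta'\Z)\leq2\delta\}\,,\qquad Y=(\delta'/b)\Z^d\,.\]
Property (c) holds with $\ell=\delta'/b$, and (b) holds because $x\cdot y\in\delta'\Z$.

For (a), let $x\in b\Z^d$ and put $\theta=2bx_1/\delta'$. Adding $jb$ to the first coordinate of $x$, where $0\leq j\leq N$, increases $\|x\|^2/\delta'$ by $j\theta$ plus an error of at most $(Nb)^2/\delta'\leq\eta$. So if $\theta\in\Theta$ and $x$ is not close to the boundary of the unit cube, then one of these points belongs to $X$. As $x_1$ runs through $b\Z\cap[0,1]$, the number $\theta$ advances in steps of size at most $2/D^2$ through a range whose length tends to infinity. Hence $\theta\in\Theta$ for all but an $O(\eta)$ fraction of the lattice points, and (a) follows.
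\end{proof}

\section{Conclusion}

For well-distributed sets and $d\geq4$, we have found the exact amount by which curvature shrinks the exceptional set in Marstrand's theorem on positive measure. At the dimension $d/2$ the saving reaches one full dimension, which is what the pinned distance conjecture requires.

Two restrictions remain. The hypothesis $d\geq4$ is used in the bound for non-transverse cubes and, more seriously, in the bound for very short chords in Lemma~\ref{lem:rescale}. When $d\leq3$ and $\rho^2=\delta$, those chords alone can contribute more than $F(\rho,\delta)$. One would need a form of Lemma~\ref{lem:transverse} that does not introduce them. Ubiquity is used to ensure that the relevant measures look like Lebesgue measure at coarse scales, a property that survives rescaling. A general set may instead concentrate near affine subspaces at some scales, where parallel chords are plentiful. It would be interesting to know whether the algorithmic analysis of arbitrary complexity profiles in~\cite{Stull22,CsoStu} can be combined with Theorem~\ref{thm:chords} to remove this hypothesis.

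\begin{thebibliography}{99}

\bibitem{BenGot} V.~Bentkus and F.~G\"otze. On the lattice point problem for ellipsoids. \emph{Acta Arith.} 80 (1997), 101--125.

\bibitem{BerVel} V.~Beresnevich and S.~Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{BouDem} J.~Bourgain and C.~Demeter. The proof of the $l^2$ decoupling conjecture. \emph{Ann. of Math.} 182 (2015), 351--389.

\bibitem{BouGut} J.~Bourgain and L.~Guth. Bounds on oscillatory integral operators based on multilinear estimates. \emph{Geom. Funct. Anal.} 21 (2011), 1239--1295.

\bibitem{CCLLMS} P.~Cholak, M.~Cs\"ornyei, N.~Lutz, P.~Lutz, E.~Mayordomo, and D.~M. Stull. Bounding the dimension of exceptional sets for orthogonal projections. arXiv:2411.04959.

\bibitem{CsoStu} M.~Cs\"ornyei and D.~M. Stull. Hyperplane incidences and distance sets in higher dimensions. arXiv:2609.38742.

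\bibitem{DORZ} X.~Du, Y.~Ou, K.~Ren, and R.~Zhang. New improvement to Falconer distance set problem in higher dimensions. arXiv:2309.04103.

\bibitem{Falconer82} K.~J. Falconer. Hausdorff dimension and the exceptional set of projections. \emph{Mathematika} 29 (1982), 109--115.

\bibitem{Falconer85} K.~J. Falconer. On the Hausdorff dimensions of distance sets. \emph{Mathematika} 32 (1985), 206--212.

\bibitem{GIOW} L.~Guth, A.~Iosevich, Y.~Ou, and H.~Wang. On Falconer's distance set problem in the plane. \emph{Invent. Math.} 219 (2020), 779--830.

\bibitem{GSW} L.~Guth, N.~Solomon, and H.~Wang. Incidence estimates for well spaced tubes. \emph{Geom. Funct. Anal.} 29 (2019), 1844--1863.

\bibitem{ILLLR} K.~Inami, J.~Li, Y.~Liang, B.~Liu, and F.~Romero Acosta. On the proof of Falconer distance conjecture. arXiv:2611.13789.

\bibitem{KauMat} R.~Kaufman and P.~Mattila. Hausdorff dimension and exceptional sets of linear transformations. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975), 387--392.

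\bibitem{LiVit} M.~Li and P.~Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Springer, third edition, 2008.

\bibitem{Liu19} B.~Liu. An $L^2$-identity and pinned distance problem. \emph{Geom. Funct. Anal.} 29 (2019), 283--294.

\bibitem{LutzStull} N.~Lutz and D.~M. Stull. Projection theorems using effective dimension. arXiv:1711.02124.

\bibitem{Marstrand54} J.~M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc.} (3) 4 (1954), 257--302.

\bibitem{Mattila75} P.~Mattila. Hausdorff dimension, orthogonal projections and intersections with planes. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975), 227--244.

\bibitem{OpenAI} OpenAI. The Falconer distance conjecture in all dimensions. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PeresSchlag} Y.~Peres and W.~Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.} 102 (2000), 193--251.

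\bibitem{RenWang} K.~Ren and H.~Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819.

\bibitem{Stull22} D.~M. Stull. Pinned distance sets using effective dimension. arXiv:2207.12501.

\end{thebibliography}

\appendix
\section{Appendix}

Here we verify the volume estimate used in Lemma~\ref{lem:transverse}.

\begin{lem}\label{lem:volume}
Let $\varphi$ be admissible, $\omega\in S^{n-1}$, and $\lambda\in[1/4,4]$. Let $\alpha,\beta$ be $K$-cubes with $J_\omega\geq1/K$ on $\alpha\times\beta$. Then for all $b\in\R^n$, $t\in\R$, and $\eta>0$, the set
\[\{(x,z)\in\alpha\times\beta:\ \|\tilde x+\lambda\tilde z-b\|\leq\eta,\ \ |\omega\cdot\tilde z-t|\leq\eta\}\]
has volume $O_K(\eta^{d+2})$.
\end{lem}
\begin{proof}
Change variables from $(x,z)$ to $(y,z)$, where $y=x+\lambda z$. This preserves volume, and $y$ is confined to a ball of volume $O(\eta^d)$. Fix $y$. Then $z$ ranges over a convex set, and the map
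\[\Psi(z)=\big(\varphi(y-\lambda z)+\lambda\varphi(z),\ \omega\cdot\tilde z\big)\in\R^2\]
must take its value in a fixed square of side $2\eta$.

The rows of $D\Psi$ are $\lambda(\nabla\varphi(z)-\nabla\varphi(x))$ and $a_\omega(z)$. They are bounded and Lipschitz in $z$, and their wedge product has norm $\lambda J_\omega(x,z)\geq1/(4K)$. So at each point, some $2\times2$ submatrix of $D\Psi$ has an inverse of norm $O(K)$.

Divide the domain into $O(K^d)$ convex pieces of diameter at most $c/K$, where $c$ is a small constant. On each piece $D\Psi$ varies by $O(c/K)$. Hence each piece has a pair of coordinates such that
\[\|\Psi(z_1)-\Psi(z_2)\|\gtrsim\|z_1-z_2\|/K\]
whenever $z_1$ and $z_2$ lie in the piece and differ only in those coordinates. By Fubini's theorem, the permitted values of $z$ in the piece have volume $O(K^2\eta^2)$. Summing over the pieces and integrating in $y$ proves the lemma.
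\end{proof}

\end{document}
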